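\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\congest}{$\mathsf{CONGEST}$}

\title{Near-Optimal Distributed Computation of All-Pairs Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the round complexity of all-pairs vertex connectivity in the \congest\ model. Earlier distributed algorithms for vertex cuts find cuts of size at most two, or one minimum cut. For computing the connectivity of every pair, we know of no earlier method that beats collecting the whole network, which takes up to $\Theta(n^2)$ rounds.

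We give a deterministic $O(n\log^3 n)$-round algorithm after which every vertex $t$ knows, for every other vertex $s$, all minimum $s$-$t$ vertex cuts and a maximum family of disjoint $s$-$t$ paths. There is no dependence on the cut sizes, the degrees or the diameter. For vertex weights in $\{1,\dots,W\}$ we prove that the complexity is $\widetilde{\Theta}(n\cdot\min\{W,n\})$.\footnote{The notations $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide factors polylogarithmic in $n$.} We also show that the Steiner vertex connectivity of an unweighted network, a single number, needs $\Omega(n/\log n)$ rounds at constant diameter. It is therefore polynomially harder than global vertex connectivity.

The main tool is a broadcast primitive that works at the rate of \emph{local} edge connectivity. It delivers each of $M$ messages to all vertices that are $k$-edge-connected to its source in $\widetilde O(n+M/k)$ rounds, even if the network has bridges.
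\end{abstract}

\tableofcontents

\section{Introduction and Our Contribution}

The vertex connectivity $\kappa(s,t)$ of two vertices is the maximum number of internally disjoint paths between them. It measures how many failures their communication can survive, and the minimum $s$-$t$ cuts show where it is vulnerable. These values are much less structured than their edge counterparts. All edge connectivities are encoded by one Gomory--Hu tree \cite{GH61}, whereas vertex cuts admit no such tree \cite{Ben95}, and storing all vertex connectivities can take $\Omega(n^2)$ bits \cite{PSY22}. Under 4-clique conjectures, combinatorial sequential algorithms need $n^{4-o(1)}$ time for all pairs, and even for the \emph{Steiner} vertex connectivity, which is the minimum of $\kappa(s,t)$ over the pairs of a terminal set \cite{HLSW23}.

We study these problems in the \congest\ model \cite{Pel00}. The input is the network itself, a connected simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and diameter $D$. Vertices have unique IDs and initially know only their incident edges. In each synchronous round, one \emph{word} of $O(\log n)$ bits can cross each edge in each direction.

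Distributed work on vertex cuts began with the smallest ones. Pritchard and Thurimella \cite{PT11} found cut vertices in $O(D+\Delta/\log n)$ rounds, where $\Delta$ is the maximum degree. Parter \cite{Par19} found cuts of size $k$ in $(\Delta D)^{O(k)}$ rounds. Parter and Petruschka \cite{PP22}, whose paper is our starting point, identified \emph{all} cut vertices and cut pairs in $\widetilde O(D)$ rounds. For larger cuts, the goal has been \emph{one} globally minimum cut. Censor-Hillel, Ghaffari and Kuhn \cite{CGK14} approximated its size $\kappa$ within $O(\log n)$, and Jiang and Mukhopadhyay \cite{JM23} found it in $\kappa^3\cdot\widetilde O(D+\sqrt n)$ rounds. Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai \cite{BJMY25} gave an algorithm for every $\kappa$ that is sublinear for $D\le n^{3/7-\epsilon}$, and takes $n^{0.7+o(1)}$ rounds at constant diameter.

A globally minimum cut may concern a single badly attached vertex and say nothing about the rest of the network. We ask for minimum cuts of all sizes, between all pairs. The analogous question for distances has a well-known answer: exact weighted all-pairs shortest paths take $\widetilde\Theta(n)$ rounds \cite{BN19}. For vertex cuts we are aware of no bound better than the $O(m)$ rounds needed to collect the graph. Our main result brings this down to near-linear.

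\begin{theorem}\label{thm:main}
There is a deterministic $O(n\log^3 n)$-round algorithm after which every vertex $t$ knows, for every $s\neq t$, the value $\kappa(s,t)$, a family of $\kappa(s,t)$ internally disjoint $s$-$t$ paths, and an implicit representation of all minimum $s$-$t$ vertex cuts.
\end{theorem}

The representation is a subgraph, and it also handles costs. A \emph{$W$-bounded cost function} gives each edge a cost in $[1,W]$ and each vertex a cost in $[1,\infty]$. An \emph{$s$-$t$ separator} is a set $S$ of finite-cost vertices and edges, with $s,t\notin S$, whose deletion disconnects $s$ from $t$. It is \emph{minimum} if its total cost is least possible. By Menger's theorem, this least cost is $\kappa(s,t)$ when all costs are $1$. If the vertex costs are at most $W$, all edges cost $W$, and $s,t$ are non-adjacent, it is the minimum weight of an $s$-$t$ vertex cut, since an edge can be traded for an endpoint.

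\begin{theorem}\label{thm:subgraph}
For every integer $W\ge1$ there is a deterministic $O(nW\log^3 n)$-round algorithm after which every vertex $t$ knows a spanning subgraph $H_t$ of $G$ with the following property. For every $s\ne t$ and every $W$-bounded cost function, $G$ and $H_t$ have the same minimum $s$-$t$ separators. If one-word costs are given as input, $t$ also learns them on $H_t$.
\end{theorem}

Theorem~\ref{thm:main} is the case $W=1$, with the paths computed locally inside $H_t$. Perhaps unexpectedly, the linear dependence on $W$ is necessary.

\begin{theorem}\label{thm:lb-weighted}
Let $1\le W\le n$, and let the vertices have weights in $\{1,\dots,W\}$. Suppose every vertex $t$ must output the minimum weight of an $s$-$t$ vertex cut for every non-neighbor $s$. Then $\widetilde\Omega(nW)$ rounds are needed, even with error probability $1/3$ and on networks of constant diameter.
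\end{theorem}

Together with the $O(m)$ bound, this shows that the complexity is $\widetilde\Theta(n\cdot\min\{W,n\})$ for all polynomially bounded $W$. In particular, unlike for distances, polynomial weights make the problem quadratic.

For $W=1$, one might attribute the linear bound to the $n$ values that each vertex outputs. It persists, however, when the output is one bit.

\begin{theorem}\label{thm:lb-steiner}
Deciding whether the Steiner vertex connectivity of an unweighted network exceeds a given number needs $\Omega(n/\log n)$ rounds, even with error probability $1/3$ and diameter at most $6$. The same holds for the single-source problem, in which every $t$ outputs $\kappa(s,t)$ for one given $s$.
\end{theorem}

Thus the Steiner, single-source and all-pairs problems all have complexity $\widetilde\Theta(n)$, and by \cite{BJMY25} they are polynomially harder than the global problem. Our bounds are in terms of $n$. They do not speed up the search for one small global cut, and they do not address the question of \cite{PP22} on finding constant-size cuts in $\mathrm{poly}(D,\log n)$ rounds.

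The key technical step is a communication primitive. Let $\lambda(u,v)$ be the maximum number of edge-disjoint $u$-$v$ paths.

\begin{theorem}\label{thm:broadcast}
After $O(n\log^3 n)$ rounds of deterministic preprocessing, the following can be done deterministically for any $k\le n$ and $M$. Given $M$ one-word messages placed arbitrarily in the network, deliver each message with source $u$ to every vertex $v$ with $\lambda(u,v)\ge k$, in $O((n+M/k)\log^2 n)$ rounds.
\end{theorem}

We call $k$ the \emph{range} of the broadcast. Fast broadcast to \emph{all} vertices is known, at the rate of the global edge connectivity \cite{CGK14,CCDGL24} and in universally optimal time \cite{UB26}. A single bridge forces $\Omega(M)$ rounds on that task. In Theorem~\ref{thm:broadcast}, each well-connected set of vertices communicates at its own rate, although its paths may run through sparse parts of the network that other sets also need.

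\emph{Remark on Edge Cuts.} With infinite vertex costs, Theorem~\ref{thm:subgraph} gives all-pairs minimum edge cuts in the same time. With infinite costs on a terminal set only, it gives element connectivity. The proof of Theorem~\ref{thm:lb-weighted} has no edge analogue: it uses $\widetilde\Omega(n^2)$ bits of information in the answers, while a Gomory--Hu tree occupies $O(n)$ words.

\subsection{Our Approach, in a Nutshell}

Consider two dense graphs joined by a bridge. In near-linear time no vertex can learn both of them. A vertex $t$ also has no use for the details of the far side, because its minimum cuts to that side have size one. Our algorithm turns this example into a rule: \emph{$t$ should see each part of the network at a resolution proportional to its edge connectivity to that part.} This resolution is what $t$ needs, and it is also what the network can deliver.

\paragraph{What a Vertex Needs to Know.}
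An exchange argument shows that $t$ can forget an edge $(a,b)$ once $a$ and $b$ are joined by more than $2W\lambda(a,t)$ disjoint paths that it remembers. We use sparse connectivity certificates, a notion due to \cite{NI92,CKT93}, of orders $K=n,n/2,\dots,1$. The certificate of order $K$ has $O(Kn)$ edges, and we broadcast it with range about $K/W$. Size and range grow together, so each broadcast takes $\widetilde O(nW)$ rounds. Each broadcast also supplies the information needed to compute the next certificate.

\paragraph{Broadcasting Around One Root.}
The vertices that are $k$-edge-connected to a root $r$ can be spanned by $k$ trees that use each edge at most twice. These trees may have to pass through other vertices, so finding them seems to require knowing the graph. We break this circularity by doubling. With $k$ trees, $\widetilde O(kn)$ edges can be collected in $\widetilde O(n)$ rounds, and we show that this is enough to compute $2k$ trees. While doubling, we also move the root, until every vertex has a minimum cut from the root whose side contains at most half of the vertices.

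\paragraph{From One Root to All Pairs.}
The sides of these cuts form a laminar family, and we recurse in the subgraphs induced by its maximal members. The recursion has logarithmic depth and runs on disjoint subgraphs of the real network. Passing to a subgraph can destroy paths between $u$ and $v$. However, every destroyed path certifies connectivity from both $u$ and $v$ to the current root. Hence some root is $\Omega(\lambda(u,v)/\log n)$-edge-connected to both, and it can relay their messages. Recursing around pivots with small cut sides is familiar from sequential Gomory--Hu algorithms, e.g.\ \cite{AKT20}, which contract the other parts of the graph. We delete them, so no virtual edges have to be simulated.

\paragraph{Lower Bounds.}
Both lower bounds use the standard two-party simulation \cite{DHK12}. They borrow the idea of \cite{PSY22,HLSW23} of forcing unwanted vertices into the cut, and the weighted one uses a bit gadget in the style of \cite{ACK16}. The difficulty is to do this with few edges between the two players.

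\subsection{Preliminaries}

All vertices know $n$, and logarithms are to base $2$. For a graph $H$ and $X\subseteq V(H)$, let $\partial_H X$ be the set of edges leaving $X$. We write $\lambda_H(u,v)$ for edge connectivity in $H$, with $\lambda_H(u,u)=\infty$. The relation $\lambda_H(u,v)\ge k$ is an equivalence, and its classes are the \emph{$k$-classes} of $H$. A cut with fewer than $k$ edges splits no $k$-class.

\paragraph{Minimum Cuts.}
A \emph{$u$-$r$ cut} is a set $X$ with $u\in X$ and $r\notin X$. It is \emph{minimum} if $|\partial_H X|=\lambda_H(u,r)$. We use the standard inequalities
\[
|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|,
\qquad
|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y| .
\]
By the first, minimum $u$-$r$ cuts are closed under intersection. We denote the smallest one by $X_H(u,r)$. It induces a connected subgraph, because the component of $u$ in it has no larger boundary.

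\begin{lemma}\label{lem:laminar}
For a fixed $r$, any two of the sets $X_H(u,r)$ are nested or disjoint.
\end{lemma}
\begin{proof}
Let $X=X_H(u,r)$ and $Y=X_H(v,r)$. If $v\in X$, then $|\partial(X\cup Y)|\ge|\partial X|$. So $X\cap Y$ is a minimum $v$-$r$ cut, and $Y\subseteq X$. The case $u\in Y$ is symmetric. Otherwise $X\setminus Y$ is a $u$-$r$ cut and $Y\setminus X$ is a $v$-$r$ cut. By the second inequality both are minimum, so $X=X\setminus Y$.
\end{proof}

\begin{lemma}\label{lem:few-edges}
At most $(k-1)(c-1)$ edges join distinct members of any collection of $c\geq 1$ different $k$-classes.
\end{lemma}
\begin{proof}
If $c\ge2$, take a cut with fewer than $k$ edges that separates two of the classes. It splits no class. Apply induction to the classes on each side.
\end{proof}

We rely on three classical theorems.

\begin{theorem}[Gomory and Hu \cite{GH61}]\label{thm:gh}
For every connected graph $H$ there is an edge-weighted tree on $V(H)$ with the following property. For all $u\ne v$, a lightest edge on the $u$-$v$ tree path has weight $\lambda_H(u,v)$, and deleting it from the tree leaves the two sides of a minimum $u$-$v$ cut of $H$.
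\end{theorem}

\begin{theorem}[Mader \cite{Mad72}; see {\cite[Theorem 1.4.3]{Die17}}]\label{thm:mader}
For $K\ge1$, every graph of average degree at least $4K$ has a $(K+1)$-vertex-connected subgraph.
\end{theorem}

\begin{theorem}[Bang-Jensen, Frank and Jackson \cite{BFJ95}]\label{thm:bfj}
For every Eulerian digraph, vertex $r$ and integer $k$, there are $k$ arc-disjoint arborescences rooted at $r$ such that each vertex $v$ lies in at least $\min\{k,\lambda(r,v)\}$ of them.
\end{theorem}

\paragraph{Tree Packings.}
A \emph{$k$-packing} for a vertex set $C$ is a list of $k$ rooted trees, each containing $C$, such that every edge lies in at most two of them. The trees may contain vertices outside $C$. Replacing each edge by two opposite arcs in Theorem~\ref{thm:bfj} shows that every $k$-class has a $k$-packing, rooted at any of its vertices. A packing is \emph{installed} if every vertex knows its parent and children in each tree.

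\begin{observation}\label{obs:packing}
If a $k$-packing for $C$ is installed, then $M$ words held by vertices of $C$ can be delivered to all of $C$ in $O(n+M/k)$ rounds.
\end{observation}
\begin{proof}
Each vertex spreads its words evenly over the trees, so each tree gets at most $M/k+n$ words. Each tree pipelines its words to its root and back down. Sharing an edge between two trees costs a factor of two.
\end{proof}

\section{Edges That Can Be Forgotten}\label{sec:exchange}

This section is purely graph-theoretic. It shows that a minimum $s$-$t$ separator cannot separate two vertices that are much better connected to each other than to $t$. We use this twice: to build the broadcast primitive, and to prove that its output suffices. Fix a $W$-bounded cost function $c$.

\begin{lemma}\label{lem:exchange}
Let $S$ be a minimum $s$-$t$ separator in a graph $R$, and let $a,b$ lie in different components of $R-S$. Then $R$ has an $a$-$b$ separator with at most $2W\lambda_R(a,t)$ elements.
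\end{lemma}
\begin{proof}
If $a=t$ the bound is infinite. Otherwise let $X$ be a minimum $a$-$t$ cut, and let $\beta=|\partial_R X|=\lambda_R(a,t)$. If $b\notin X$, then $\partial_R X$ is the required separator, so assume $b\in X$. Let $S_X$ consist of the elements of $S$ that are vertices of $X$ or edges with both ends in $X$.

A path that ends at $t$ and avoids $\partial_R X$ never meets $X$, so it avoids $S_X$. Hence $(S\setminus S_X)\cup\partial_R X$ is an $s$-$t$ separator. Since $S$ is minimum,
\[
|S_X|\le c(S_X)\le c(\partial_R X)\le W\beta .
\]
A path that starts at $a$ and avoids $\partial_R X$ stays in $X$. If it also avoids $S_X$, then it avoids $S$ and cannot reach $b$. So $S_X\cup\partial_R X$ is an $a$-$b$ separator with at most $(W+1)\beta$ elements.
\end{proof}

\begin{corollary}\label{cor:agree}
Let $R$ be a spanning subgraph of $H$, let $t$ be a vertex, and let $\theta\in(0,\infty]$. Suppose that every edge of $H$ missing from $R$ can be written as $(a,b)$ so that one of the following holds:
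\begin{enumerate}[label=(\roman*)]
\item every $a$-$b$ separator in $R$ has at least $\theta$ elements;
\item every $a$-$b$ separator in $R$ has more than $2W\lambda_H(a,t)$ elements.
\end{enumerate}
If the minimum $s$-$t$ separators of $R$ cost less than $\theta$, then they are exactly the minimum $s$-$t$ separators of $H$. Moreover, deleting one of them leaves the same components in $R$ and in $H$.
\end{corollary}
\begin{proof}
Let $S$ be a minimum $s$-$t$ separator of $R$, and suppose a missing edge $(a,b)$ joins two components of $R-S$. Then $S$ itself violates (i), as $|S|\le c(S)<\theta$. Lemma~\ref{lem:exchange} gives a separator that violates (ii), as $\lambda_R\le\lambda_H$. So there is no such edge. Thus $R-S$ and $H-S$ have the same components, and $S$ is a separator of $H$.

Conversely, discarding the missing edges from a separator of $H$ gives a separator of $R$, which is strictly cheaper if anything was discarded. The two graphs therefore have the same minimum cost and the same minimizers.
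\end{proof}

\section{Tree Packings Around a Balanced Root}\label{sec:root}

In this section $H$ is a connected induced subgraph of $G$ with $N\ge2$ vertices. All communication stays inside $H$.

\begin{definition}[Balanced Vertices]
A vertex $r$ of $H$ is \emph{$k$-balanced} if $|X_H(u,r)|\le N/2$ for every $u$ with $\lambda_H(u,r)<k$. It is \emph{balanced} if this holds for every $u\ne r$. The \emph{regions} of $r$ are the maximal sets among $X_H(u,r)$, $u\neq r$.
\end{definition}

By Lemma~\ref{lem:laminar}, the regions partition $V(H)\setminus\{r\}$ into connected sets. Our goal is the following.

\begin{lemma}\label{lem:root}
There is a deterministic $O(n\log^2 n)$-round algorithm that selects a balanced vertex $r$ of $H$ and tells each other vertex its region. For every power of two $k\le n$, it also installs a $k$-packing for the $k$-class of $r$, and each vertex learns whether it belongs to this class.
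\end{lemma}

We will find $r$ by narrowing down its class. The next lemma shows that a choice made on the basis of small cuts never has to be undone.

\begin{lemma}\label{lem:balanced}
If a $k$-class $C$ contains a $k$-balanced vertex, then all of its vertices are $k$-balanced, and at least one of them is balanced.
\end{lemma}
\begin{proof}
Cuts with fewer than $k$ edges do not split $C$. So for $u\notin C$, the set $X_H(u,r)$ is the same for all $r\in C$. This proves the first assertion.

Let $T$ be a Gomory--Hu tree of $H$, and let $z$ be a centroid of $T$, so that every component of $T-z$ has at most $N/2$ vertices. The class $C$ induces a subtree of $T$, because the tree path between two of its vertices has only edges of weight at least $k$. Let $r$ be the vertex of this subtree closest to $z$.

Consider $u\in C\setminus\{r\}$. The component of $T-r$ that contains $u$ does not contain $z$, so it lies within a component of $T-z$. By Theorem~\ref{thm:gh} it contains a minimum $u$-$r$ cut. Hence $|X_H(u,r)|\le N/2$. For $u\notin C$ the same bound holds because $r$ is $k$-balanced.
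\end{proof}

\paragraph{Description of the Algorithm.}
There is one stage for each power of two $k<n$, in increasing order. We maintain a spanning subgraph $R$ of $H$, whose edges are called \emph{revealed}. The following invariants hold when stage $k$ begins, where $j$ ranges over powers of two.
\begin{enumerate}[label=(I\arabic*)]
\item There are sets $C_1\supseteq C_2\supseteq C_4\supseteq\dots\supseteq C_k$, where $C_j$ is a $j$-class of $H$. A $j$-packing for $C_j$ is installed, and each vertex knows whether it is in $C_j$.
\item The vertices of $C_k$ are $k$-balanced, and all of them know $C_k$ and $R$.
\item For every $j<k$, every unrevealed edge $(a,b)$ with $a,b\in C_j$ has $\lambda_R(a,b)\ge4j$.
\end{enumerate}
Initially $R$ has no edges and $C_1=V(H)$. A spanning tree of $H$ serves as the $1$-packing, and all IDs are broadcast on it. This takes $O(n)$ rounds. Stage $k$ has three steps.

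\paragraph{Step 1: Revealing Edges.}
This step extends (I3) to $j=k$. Put $L=4k$, and call the $L$-classes of the current graph $R$ \emph{blocks}. An unrevealed edge with both ends in $C_k$ is \emph{open} if its ends lie in different blocks. A block is \emph{active} if an open edge is incident to it. By (I2), each vertex of $C_k$ knows the blocks and can recognize its own open edges.

We repeat the following until no edge is open. Every vertex of $C_k$ broadcasts its number of open edges to $C_k$. Each active block then reveals $4L$ of its open edges, or all of them if it has fewer. Its vertices fill this quota in order of their IDs, which the broadcast numbers allow them to do consistently. The revealed edges are broadcast to $C_k$ and added to $R$. An iteration broadcasts $O(kn)$ words, so it takes $O(n)$ rounds by Observation~\ref{obs:packing}.

\begin{claim}\label{cl:reveal}
Step 1 ends after $O(\log n)$ iterations.
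\end{claim}
\begin{proof}
Suppose an iteration starts with $c$ active blocks, which we call \emph{old}. Blocks only merge, and no edge becomes open. So every block that is active afterwards contains an old block. Let $x$ of these active blocks contain exactly one old block.

Consider such a block $B'$, with old block $B\subseteq B'$. An open edge at $B'$ was open before, so it is incident to $B$. Thus $B$ did not exhaust its open edges, and it revealed $4L$ of them. Each of these leads to another old block, which lies outside $B'$.

At most $c$ of the new blocks contain an old block. By Lemma~\ref{lem:few-edges}, at most $Lc$ edges of $R$ join two of them. Each such edge was counted at most twice above, so $4Lx\le2Lc$, that is, $x\le c/2$. Every other active block contains at least two old blocks. The number of active blocks therefore drops to at most $x+(c-x)/2\le3c/4$.
\end{proof}

\paragraph{Step 2: Choosing the Next Class.}
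This step is local. It rests on the fact that $R$ now describes all small cuts around every vertex of $C_k$.

\begin{claim}\label{cl:accurate}
Let $r\in C_k$ and $\lambda_R(u,r)<2k$. Then $\lambda_H(u,r)=\lambda_R(u,r)$ and $X_H(u,r)=X_R(u,r)$.
\end{claim}
\begin{proof}
We apply Corollary~\ref{cor:agree} with unit edge costs, infinite vertex costs, $W=1$, $t=r$ and $\theta=2k$. Given an unrevealed edge, let $j\le k$ be the largest power of two such that both of its ends $a,b$ lie in $C_j$. Then $\lambda_R(a,b)\ge4j$. If $j=k$, condition (i) holds. Otherwise one end, say $a$, lies outside the $2j$-class $C_{2j}$, which contains $r$. Then $2\lambda_H(a,r)<4j$, and condition (ii) holds.

So $R$ and $H$ have the same minimum $u$-$r$ separators, and each leaves the same component around $u$ in both graphs. The smallest of these components is both $X_R(u,r)$ and $X_H(u,r)$.
\end{proof}

Since $\lambda_R\le\lambda_H$, the claim shows that each $r\in C_k$ has the same $2k$-class in $R$ and in $H$. It also shows that $R$ determines whether $r$ is $2k$-balanced in $H$. By Lemma~\ref{lem:balanced}, some vertex of $C_k$ is. All vertices of $C_k$ select the one with smallest ID, call it $r$, and let $C_{2k}\subseteq C_k$ be its $2k$-class. By Lemma~\ref{lem:balanced} again, all vertices of $C_{2k}$ are $2k$-balanced.

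\paragraph{Step 3: Installing the Next Packing.}
As $C_{2k}$ is a $2k$-class of $R$, the vertex $r$ can locally compute a $2k$-packing for it inside $R$, rooted at $r$. These trees may pass through vertices that know nothing about $R$, so each tree carries its own description.

The root lists the (parent, child) pairs of a tree in breadth-first order and processes one entry per step. When a vertex $v$ sees an entry $(v,w)$, it forwards this entry and all later ones to $w$, tagged with the index of the tree. The entries for the subtree of $w$ come after $(v,w)$, so every vertex learns its parent and children. No entry is ever delayed, so this takes $O(n)$ steps. All trees run in parallel at two rounds per step. The invariants now hold for $2k$.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
There are $O(\log n)$ stages, each of $O(n\log n)$ rounds. In the last stage $2k\ge n$, which exceeds all edge connectivities between distinct vertices of the simple graph $H$. So the last vertex $r$ selected is balanced, and by Claim~\ref{cl:accurate} it knows every set $X_H(u,r)$. It announces the regions on the spanning tree in $O(n)$ rounds. Each $C_j$ contains $r$, and hence is the $j$-class of $r$.
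\end{proof}

\section{Broadcast at the Rate of Local Connectivity}\label{sec:broadcast}

We now prove Theorem~\ref{thm:broadcast}.

\paragraph{Preprocessing.}
We define \emph{clusters} recursively. The only cluster of depth $1$ is $V$. For each cluster $U$ with at least two vertices, we apply Lemma~\ref{lem:root} to $G[U]$. The resulting balanced vertex $r_U$ is the \emph{root} of $U$, and its regions are the \emph{children} of $U$, which are clusters of the next depth.

Children are connected and have at most half the size of their parent. So clusters with at least two vertices have depth at most $h=\lceil\log n\rceil$. Clusters of equal depth are disjoint and are processed in parallel. The preprocessing takes $O(n\log^3 n)$ rounds in total.

The following lemma is the reason that deleting the edges between clusters does little harm.

\begin{lemma}\label{lem:relay}
For all $u\ne v$ there is a cluster $U$ containing both, such that $\lambda_{G[U]}(u,r_U)$ and $\lambda_{G[U]}(v,r_U)$ are both at least $\lambda_G(u,v)/h$.
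\end{lemma}
\begin{proof}
Let $V=U_1\supset\dots\supset U_p$ be the clusters containing both vertices, so $p\le h$. Let $r_i$ be the root of $U_i$. Put $\lambda_i=\lambda_{G[U_i]}(u,v)$ and $\lambda_{p+1}=0$. We claim that for every $i\le p$,
\[
\lambda_{G[U_i]}(u,r_i)\ge\lambda_i-\lambda_{i+1}.
\]
This is trivial if $u=r_i$. Otherwise let $X=X_{G[U_i]}(u,r_i)$, which is contained in the child $Y$ of $U_i$ that contains $u$. Take $\lambda_i$ edge-disjoint $u$-$v$ paths in $G[U_i]$. At most $\lambda_{i+1}$ of them stay inside $X$: if any does, then $v\in Y$, so $Y=U_{i+1}$. The other paths use distinct edges leaving $X$, and the number of such edges is $\lambda_{G[U_i]}(u,r_i)$. This proves the claim.

The same bound holds for $v$. The differences $\lambda_i-\lambda_{i+1}$ sum to $\lambda_G(u,v)$, so one of them is at least $\lambda_G(u,v)/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
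The vertices first compute $M$ in $O(n)$ rounds. Let $k'$ be the largest power of two that is at most $\lceil k/h\rceil$, so $k'\ge k/(2h)$. We go over the depths one at a time. In each cluster $U$ of the current depth, the vertices in the $k'$-class of $r_U$ in $G[U]$ broadcast all their messages to this class, using its $k'$-packing.

By Observation~\ref{obs:packing}, one depth takes $O(n+Mh/k)$ rounds, so the total is $O((n+M/k)\log^2n)$. If $u\neq v$ and $\lambda_G(u,v)\ge k$, then by Lemma~\ref{lem:relay} both lie in the $k'$-class of the root of some cluster. Hence $v$ receives the messages of $u$.
\end{proof}

A message may also reach vertices outside its range, so two vertices of one $k$-class need not hear the same messages. The algorithm of the next section tolerates this.

\section{All-Pairs Vertex Cuts}\label{sec:allpairs}

In this section we prove Theorem~\ref{thm:subgraph}. We first run the preprocessing of Theorem~\ref{thm:broadcast}, and broadcast all IDs and vertex costs in $O(n)$ rounds. Order the edges lexicographically by the IDs of their ends. The \emph{owner} of an edge is its end with smaller ID.

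\paragraph{Description of the Algorithm.}
Let $K^*$ be the least power of two that is at least $n$, and let $E_{K^*}=E$. For $K=K^*/2,K^*/4,\dots,1$, we compute $E_K\subseteq E_{2K}$ in two steps.
\begin{enumerate}
\item Each edge of $E_{2K}$, with its cost, is broadcast by its owner with range $\rho_K=\lceil K/(2W)\rceil$.
\item The owner $a$ of an edge $e=(a,b)\in E_{2K}$ considers the edges of $E_{2K}$ that it has just heard and that precede $e$. It \emph{drops} $e$ if these contain $K$ internally disjoint $a$-$b$ paths. The edges that are not dropped form $E_K$.
\end{enumerate}
The output $H_t$ consists of all the edges that $t$ has heard in any iteration, including those it broadcast itself.

Step 2 is a version of the greedy rule for connectivity certificates. The next two claims show that it stays safe and effective when each owner has only a partial view.

\begin{claim}\label{cl:safe}
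Let $F$ be a set of fewer than $K$ vertices and edges. If $e=(a,b)\in E_{2K}$ and $e,a,b\notin F$, then $a$ and $b$ are connected in $(V,E_K)-F$.
\end{claim}
\begin{proof}
We use induction along the edge order. If $e\in E_K$ there is nothing to prove. Otherwise, there are $K$ internally disjoint $a$-$b$ paths made of earlier edges of $E_{2K}$. They are also edge-disjoint, so one of them avoids $F$. Apply the induction hypothesis to each of its edges.
\end{proof}

\begin{claim}\label{cl:sparse}
$|E_K|\le2Kn$ for every $K$.
\end{claim}
\begin{proof}
This is clear for $K=K^*$. If it fails for a smaller $K$, then by Theorem~\ref{thm:mader} the graph $(V,E_K)$ has a $(K+1)$-vertex-connected subgraph $Q$. Let $e=(a,b)$ be the last edge of $Q$, with owner $a$. Every vertex of $Q$ is $(K+1)$-edge-connected to $a$, and $\rho_K\le K$. So $a$ heard all the edges of $Q$. Since $Q-e$ contains $K$ internally disjoint $a$-$b$ paths, $a$ dropped $e$, a contradiction.
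\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
By Claim~\ref{cl:sparse}, iteration $K$ broadcasts $O(Kn)$ words with range at least $K/(2W)$. By Theorem~\ref{thm:broadcast} this takes $O(nW\log^2n)$ rounds. Over all iterations, and with the preprocessing, we get $O(nW\log^3n)$ rounds.

For correctness, fix $t$ and a $W$-bounded cost function. Let $G_K$ be the graph $H_t$ with the edges of $E_K$ added. Then $G_{K^*}=G$. Also $G_1=H_t$, because $\rho_1=1$ and so every vertex hears all of $E_2\supseteq E_1$. It therefore suffices to show that $G_K$ and $G_{2K}$ have the same minimum $s$-$t$ separators, for all $K<K^*$ and $s\neq t$.

Let $e=(a,b)$, with owner $a$, be an edge of $G_{2K}$ that is missing from $G_K$. Then $e\in E_{2K}$, and $t$ did not hear it in iteration $K$. Hence $\lambda_G(a,t)<\rho_K$. As $\lambda_G(a,t)$ is an integer, this gives $\lambda_G(a,t)<K/(2W)$. On the other hand, by Claim~\ref{cl:safe}, every $a$-$b$ separator in $G_K$ has at least $K$ elements, and
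\[
K>2W\lambda_G(a,t)\ge2W\lambda_{G_{2K}}(a,t).
\]
So every missing edge satisfies condition (ii) of Corollary~\ref{cor:agree}, which we apply with $\theta=\infty$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In both constructions the vertices are divided between two players, Alice and Bob. Each player's input affects only edges within that player's side. If $\gamma$ edges join the two sides, the players can simulate a $T$-round algorithm by exchanging $O(T\gamma\log n)$ bits. To reach exactly $n$ vertices, we attach pendant vertices on Alice's side. These affect none of the cuts we consider.

\subsection{Steiner and Single-Source Connectivity}

In the \emph{tribes} problem, Alice holds sets $A_1,\dots,A_N\subseteq[N]$ and Bob holds sets $B_1,\dots,B_N\subseteq[N]$. They must decide whether $A_i\cap B_i\neq\emptyset$ for every $i$. Jayram, Kumar and Sivakumar \cite{JKS03} proved that this needs $\Omega(N^2)$ bits of bounded-error randomized communication.

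\paragraph{The Network.}
Alice has a vertex $s$, vertices $t_i,p_i,f_i,h_i,h'_i$ for $i\in[N]$, and vertices $w_1,\dots,w_{3N}$. Bob has vertices $u_i,g_i,w'_i$ for $i\in[N]$. The edges are as follows.
\begin{itemize}
\item $s$ is adjacent to every $p_i$, $f_i$, $h_i$ and $h'_i$.
\item $t_i$ is adjacent to $p_i$, to $f_i$, to every other $t_{i'}$, and to all of $w_1,\dots,w_{3N}$. For each $j\in[N]$, it is adjacent to $h_j$ if $j\notin A_i$, and to $h'_j$ if $j\in A_i$.
\item $u_i$ is adjacent to all of $w'_1,\dots,w'_N$, and to $g_j$ for each $j\in B_i$.
\item The $3N$ edges between the sides are $(f_i,u_i)$, $(w_i,w'_i)$ and $(h_i,g_i)$, for $i\in[N]$.
\end{itemize}
There are $11N+1$ vertices, all within distance $3$ of $s$. Any pendant vertices are attached to $s$.

\begin{claim}\label{cl:tribes}
$\kappa(s,t_i)>3N$ if and only if $A_i\cap B_i\ne\emptyset$.
\end{claim}
\begin{proof}
Let $Y$ be the set of the $N$ neighbors of $t_i$ among the vertices $h_j,h'_j$. Suppose $j\in A_i\cap B_i$, so that $h_j\notin Y$. The following $3N+1$ paths are internally disjoint:
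\begin{itemize}
\item the $N+2$ paths of length two through $p_i$, $f_i$ and the vertices of $Y$;
\item the paths $s,p_{i'},t_{i'},t_i$ and $s,f_{i'},u_{i'},w'_{i'},w_{i'},t_i$, for each $i'\ne i$;
\item the path $s,h_j,g_j,u_i,w'_i,w_i,t_i$.
\end{itemize}
Now suppose $A_i\cap B_i=\emptyset$. Let $Z$ consist of $t_i$, $u_i$, all the vertices $w_j$ and $w'_j$, and the vertices $g_j$ with $j\in B_i$. For $j\in B_i$ we have $h_j\in Y$. So every neighbor of $Z$ outside $Z$ belongs to
\[
\{p_i,f_i\}\cup Y\cup\{t_{i'},u_{i'}: i'\ne i\}.
\]
These $3N$ vertices separate $s$ from $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-steiner}]
Take the terminals $s,t_1,\dots,t_N$. Any two vertices $t_i,t_{i'}$ are adjacent and have $3N$ common neighbors $w_j$, so $\kappa(t_i,t_{i'})>3N$. By Claim~\ref{cl:tribes}, the Steiner vertex connectivity exceeds $3N$ exactly when the answer to tribes is positive. The values $\kappa(s,t_i)$, which are output on Alice's side, also determine this answer. In both cases $TN\log n=\Omega(N^2)$, and $N=\Theta(n)$.
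\end{proof}

\subsection{Weighted All-Pairs Cuts}

Here Bob holds a matrix $x\in\{0,1\}^{N\times N}$, and Alice will be able to read all of it from the outputs. Let $N\ge2$ be a power of two, and put
\[
\ell=2\log N,\qquad w=\min\{W,N\},\qquad q=\lceil5N/w\rceil,\qquad M=qw\ge5N .
\]
Fix distinct sets $I(1),\dots,I(N)\subseteq[\ell]$ of size $\ell/2$. None of them contains another.

\paragraph{The Network.}
We use two kinds of gadgets, all of whose vertices have weight $w$.
\begin{itemize}
\item A \emph{hub} is a matching of $(\ell+1)q$ edges, each with one end on Alice's side and one on Bob's. To \emph{join} a vertex to a hub is to make it adjacent to all vertices of the hub on its own side.
\item A \emph{link} between two hubs is a set of $q$ vertices on Alice's side, each joined to both hubs. Its total weight is $M$.
\end{itemize}
The hubs are $\sigma$, $\tau$, and $\alpha_p,\beta_p$ for $p\in[\ell]$. For each $p$ there is a link between $\alpha_p$ and $\tau$, called the link of $\alpha_p$, and a link between $\beta_p$ and $\sigma$, called the link of $\beta_p$.

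For $i,j\in[N]$, Alice has vertices $s_i,t_j$ and Bob has vertices $a_i,b_j$, all of weight $1$. Both $s_i$ and $a_i$ are joined to $\sigma$ and to the hubs $\alpha_p$ with $p\in I(i)$. Both $t_j$ and $b_j$ are joined to $\tau$ and to the hubs $\beta_p$ with $p\in I(j)$. Finally, $a_i$ is adjacent to $b_j$ if and only if $x_{ij}=1$.

The network has constant diameter and $O(N\log^2N)$ vertices. The only edges between the sides are the $O((N/w)\log^2N)$ hub edges.

\begin{claim}\label{cl:read}
The minimum weight of an $s_i$-$t_j$ vertex cut is $\ell M+4(N-1)+x_{ij}$.
\end{claim}
\begin{proof}
For the upper bound, delete the following:
\begin{enumerate}
\item the links of $\alpha_p$ for $p\in I(i)$, and the links of $\beta_p$ for $p\in I(j)$;
\item the vertices $s_{i'},a_{i'}$ for $i'\ne i$, and $t_{j'},b_{j'}$ for $j'\ne j$;
\item the vertex $a_i$, if $x_{ij}=1$.
\end{enumerate}
This has the stated weight. Consider the set formed by $s_i$, $a_i$ (if it survives), $\sigma$, the hubs $\alpha_p$ with $p\in I(i)$, and the hubs $\beta_p$ with $p\notin I(j)$ together with their links. No remaining edge leaves this set, and it does not contain $t_j$.

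For the lower bound, let $S$ be a minimum cut. By the upper bound, its weight is less than $(\ell+1)M$, so $S$ leaves one edge of every hub intact. Hence any two surviving vertices that are joined to a common hub are connected in $G-S$.

It follows that $S$ contains all $\ell$ links of item 1. Indeed, a surviving vertex of such a link would share one hub with $s_i$ and another with $t_j$. There is not enough weight left for $S$ to contain any other link entirely.

Next, let $i'\ne i$ and choose $p\in I(i')\setminus I(i)$. Some vertex of the link of $\alpha_p$ survives, and it is connected to $t_j$ through $\tau$. If $s_{i'}$ or $a_{i'}$ survived, it would be connected to this vertex through $\alpha_p$, and to $s_i$ through $\sigma$. So both belong to $S$. By symmetry, $S$ contains all the vertices of item 2.

Finally, $a_i$ shares $\sigma$ with $s_i$, and $b_j$ shares $\tau$ with $t_j$. If $x_{ij}=1$, then $S$ must also contain $a_i$ or $b_j$.
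\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-weighted}]
Choose $N=\Theta(n/\log^2n)$. Alice simulates all the vertices $t_j$. By Claim~\ref{cl:read}, their outputs reveal $x$ to her with probability at least $2/3$. For a uniformly random $x$ this requires $\Omega(N^2)$ bits of communication. Therefore
\[
T\cdot(N/w)\log^3n=\Omega(N^2),
\]
and $T=\Omega(Nw/\log^3n)=\widetilde\Omega(nW)$ for $W\le n$.
\end{proof}

\section{Conclusion}

We have shown that minimum vertex cuts between all pairs take $\widetilde\Theta(n\cdot\min\{W,n\})$ \congest\ rounds, and that in unweighted networks the Steiner and single-source problems are already as hard as the all-pairs problem. The algorithm rests on a match between two quantities: the edge connectivity from a vertex to a part of the network limits how much it can learn about that part, and equally how much it needs to learn.

Two questions remain. For directed graphs our certificates are unavailable, and we do not know whether all-pairs connectivity can be computed in near-linear time. For the weighted Steiner and single-source problems, our bounds leave a gap between $\widetilde\Omega(n)$ and $\widetilde O(n\cdot\min\{W,n\})$.

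\begin{thebibliography}{CCDGL24}

\bibitem[ACK16]{ACK16} A.~Abboud, K.~Censor-Hillel, and S.~Khoury. Near-linear lower bounds for distributed distance computations, even in sparse networks. In \emph{DISC}, 2016.

\bibitem[AKT20]{AKT20} A.~Abboud, R.~Krauthgamer, and O.~Trabelsi. Cut-equivalent trees are optimal for min-cut queries. In \emph{FOCS}, 2020.

\bibitem[Ben95]{Ben95} A.~A. Bencz\'ur. Counterexamples for directed and node capacitated cut-trees. \emph{SIAM J. Comput.}, 24(3), 1995.

\bibitem[BFJ95]{BFJ95} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete Math.}, 8(2), 1995.

\bibitem[BJMY25]{BJMY25} J.~Blikstad, Y.~Jiang, S.~Mukhopadhyay, and S.~Yingchareonthawornchai. Global vs.\ s-t vertex connectivity beyond sequential: Almost-perfect reductions and near-optimal separations. In \emph{STOC}, 2025. arXiv:2503.20366.

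\bibitem[BN19]{BN19} A.~Bernstein and D.~Nanongkai. Distributed exact weighted all-pairs shortest paths in near-linear time. In \emph{STOC}, 2019.

\bibitem[CCDGL24]{CCDGL24} S.~Chandra, Y.-J. Chang, M.~Dory, M.~Ghaffari, and D.~Leitersdorf. Fast broadcast in highly connected networks. arXiv:2404.12930, 2024.

\bibitem[CGK14]{CGK14} K.~Censor-Hillel, M.~Ghaffari, and F.~Kuhn. Distributed connectivity decomposition. In \emph{PODC}, 2014.

\bibitem[CKT93]{CKT93} J.~Cheriyan, M.-Y. Kao, and R.~Thurimella. Scan-first search and sparse certificates: An improved parallel algorithm for $k$-vertex connectivity. \emph{SIAM J. Comput.}, 22(1), 1993.

\bibitem[DHK+12]{DHK12} A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer. Distributed verification and hardness of distributed approximation. \emph{SIAM J. Comput.}, 41(5), 2012.

\bibitem[Die17]{Die17} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

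\bibitem[GH61]{GH61} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{J. SIAM}, 9(4), 1961.

\bibitem[HLSW23]{HLSW23} Z.~Huang, Y.~Long, T.~Saranurak, and B.~Wang. Tight conditional lower bounds for vertex connectivity problems. In \emph{STOC}, 2023. arXiv:2212.00359.

\bibitem[JKS03]{JKS03} T.~S. Jayram, R.~Kumar, and D.~Sivakumar. Two applications of information complexity. In \emph{STOC}, 2003.

\bibitem[JM23]{JM23} Y.~Jiang and S.~Mukhopadhyay. Finding a small vertex cut on distributed networks. In \emph{STOC}, 2023. arXiv:2302.11651.

\bibitem[Mad72]{Mad72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg}, 37, 1972.

\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

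\bibitem[Par19]{Par19} M.~Parter. Small cuts and connectivity certificates: A fault tolerant approach. In \emph{DISC}, 2019.

\bibitem[Pel00]{Pel00} D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[PP22]{PP22} M.~Parter and A.~Petruschka. Near-optimal distributed computation of small vertex cuts. In \emph{DISC}, 2022. arXiv:2211.09415.

\bibitem[PSY22]{PSY22} S.~Pettie, T.~Saranurak, and L.~Yin. Optimal vertex connectivity oracles. In \emph{STOC}, 2022.

\bibitem[PT11]{PT11} D.~Pritchard and R.~Thurimella. Fast computation of small cuts via cycle space sampling. \emph{ACM Trans. Algorithms}, 7(4), 2011.

\bibitem[UB26]{UB26} Universally optimal CONGEST broadcast. arXiv:2612.30928, 2026.

\end{thebibliography}

\end{document}
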